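# Screw motions on symmetric spaces: controllability, homogeneous geodesics, and integrability of the octonionic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulett, Moas and Salvai studied screw motions defined by a compact Lie bracket or by the octonionic cross product. We determine the reachable group of every linear screw system on every simply connected symmetric space. We classify the irreducible systems for which their formula for geodesics, as orbits given by two exponentials, holds. Their octonionic system is not among them: almost none of its geodesics are homogeneous, which answers their question. Nevertheless its geodesic flow is Liouville integrable, in flat, spherical and hyperbolic space and for every controllable pitch. All geodesics of their system are obtained by factorizing an explicit matrix exponential.

## 1. Introduction

### 1.1. Screw systems

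Let $M$ be a simply connected Riemannian symmetric space and $G$ the identity component of its isometry group. Let $\mathfrak g=\mathfrak p\oplus\mathfrak h$ be the Cartan decomposition at a point $o$, with $\mathfrak h\subset\mathfrak{so}(\mathfrak p)$.

A *screw map* is a linear map $L:\mathfrak p\to\mathfrak h$ with $L_xx=0$. Equivalently, $\langle L_xy,z\rangle$ is a 3-form. The pitch is absorbed into $L$, and no equivariance is assumed. Put
$$D_x=x+L_x,\qquad \mathcal D=\{D_x:x\in\mathfrak p\},\qquad |D_x|=|x|.$$
Then $\exp(tD_x)$ translates along a geodesic while rotating about it.

Let $\mathfrak r$ be the Lie algebra generated by $\mathcal D$. The corresponding connected subgroup $R$ is the set reachable from the identity $e$, and it carries a left-invariant sub-Riemannian metric. The system is *controllable* if $R=G$. A geodesic is *homogeneous* if it is an orbit of a one-parameter group of sub-Riemannian isometries of $R$.

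Let $\mathfrak h_L$ be the Lie algebra generated by $L(\mathfrak p)$. Call the system *irreducible* if either $M$ is irreducible and non-flat, or $M$ is flat, $L\neq0$ and $\mathfrak h_L$ acts irreducibly. Every system is a product of irreducible ones and a flat factor with $L=0$, and $R$ splits accordingly (§3).

An irreducible system is of *Lie type* if $(x,y)\mapsto L_xy$ makes $\mathfrak p$ a compact simple Lie algebra and, when $M$ is not flat, $\mathfrak h=L(\mathfrak p)$.

### 1.2. Previous results

Hulett, Moas and Salvai [HMS] treat a compact semisimple group $K$, its dual $K^{\mathbb C}/K$, and the flat space $\mathfrak k$, with $L$ a multiple of the bracket. They decide controllability (Theorem 1.5) and show that all geodesics are products of two exponentials (Theorem 1.6).

For the octonionic system on $\mathbb R^7\rtimes SO(7)$ they prove controllability (Theorem 1.8). They find the geodesics whose momentum vanishes on $\mathfrak g_2$, a condition of codimension 14 (Theorem 1.9 and Proposition 3.3). They ask whether the remaining geodesics are homogeneous (Remark 1.10). Length spectra in dimension three are computed in [S].

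An, Yan, Zhang and Zhang [AYZZ] prove that sub-Riemannian geodesic orbit manifolds have step at most two. They also classify the compact simply connected ones with simple isotropy group. Their list contains the bracket-generating octonionic distributions on $\mathrm{Spin}(8)/G_2$, which again corresponds to zero $\mathfrak g_2$-momentum. These results overlap with special cases of Theorem B, but they do not decide the question of [HMS]. Explicit geodesics for distributions built from chains of subalgebras are given in [JSV].

I know of no earlier classification for arbitrary screw maps, and of no integrability result for the full octonionic system of [HMS].

### 1.3. New results

On $\mathfrak{so}(n)$ we use $\langle A,B\rangle=-\frac12\operatorname{tr}AB$ and $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. Thus $\langle A,x\wedge y\rangle=\langle Ax,y\rangle$. The isometry algebra of the space form of curvature $\kappa$ consists of the matrices
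$$(x,B)=\begin{pmatrix}0&-\kappa x^t\\ x&B\end{pmatrix}\quad\text{on }\mathbb Re_0\oplus\mathbb R^n .$$
On $\mathbb R^7=\operatorname{Im}\mathbb O$ put $C_xy=x\times y$ and $Z(x,y)=3x\wedge y-C_{x\times y}\in\mathfrak g_2$. An orthogonal complex structure $J$ on $\mathbb R^{n+1}$ gives a screw map on the unit sphere $S^n$, namely
$$L^J_x=Je_0\wedge Jx-\langle Je_0,x\rangle J ,$$
since this operator kills $e_0$ and $x$.

**Theorem A.** *Consider an irreducible screw system.*

1. *If $M=\mathbb R^n$, then $\mathfrak r=\mathbb R^n\rtimes\mathfrak h_L$. Either the system is of Lie type, or $\mathfrak r=\mathfrak g$.*
2. *If $M$ is not flat, the system is controllable except precisely in the following cases, up to isometry and scaling.*

| | $M$ | system | $\mathfrak r$ |
|---|---|---|---|
| (a) | compact simple group $K$ | $\mathcal D$ a simple ideal of $\mathfrak k\oplus\mathfrak k$ | $\mathfrak k$ |
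| (b) | $S^{2m+1}$, $m\ge2$ | $L=L^J$ | $\mathfrak u(m+1)$ |
| (c) | $S^{4m+3}$, $m\ge1$ | $L=L^{J_1}+L^{J_2}+L^{J_3}$, with $J_1,J_2,J_3$ a quaternionic triple | $\mathfrak{sp}(m+1)\oplus\mathfrak{sp}(1)$ |
| (d) | $S^6\subset\operatorname{Im}\mathbb O$ | $D_x=\frac12Z(e_0,x)$ | $\mathfrak g_2$ |
| (e) | $S^7$ | $L=\frac13C$ | $\mathfrak{spin}(7)$ |

Case (a) is in [HMS]. The 3-forms in (b)–(e) are familiar from the naturally reductive presentations of round spheres. The theorem says that nothing else obstructs controllability.

**Theorem B.** *All normal geodesics of an irreducible screw system on $R$ are homogeneous if and only if one of the following holds:*

1. *$L=0$, or the system is of Lie type, or it is one of (b)–(e);*
2. *up to isometry and scaling, $M=S^7$ and $L=C$.*

*In these cases the geodesics through $e$ are exactly the curves*
$$\exp\big(t(D_x+Y)\big)\exp(-tY),\qquad x\in\mathfrak p, \tag{1}$$
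*where $Y\in\mathfrak r\cap\mathfrak h$ in case 1 and $Y\in\mathcal D^\perp\subset\mathfrak{so}(8)$ in case 2.*

Now consider the *octonionic system* $L=\lambda C$ on the 7-dimensional space form of curvature $\kappa$. It is controllable exactly when $\kappa\ne9\lambda^2$ (§2). Put
$$\alpha=\lambda^2+\tfrac\kappa3,\qquad \beta=\lambda(\kappa-\lambda^2),\qquad E_x=\big(2\lambda x,(\tfrac\kappa3-\lambda^2)C_x\big).$$
A momentum $\mu\in\mathfrak g^*$ has coordinates $u,q\in\mathbb R^7$ and $W\in\mathfrak g_2$, defined by
$$\mu(D_x)=\langle u,x\rangle,\qquad \mu(E_x)=\langle q,x\rangle,\qquad \mu|_{\mathfrak g_2}=\langle W,\cdot\rangle .$$
When $\alpha\beta\neq0$ we also use
$$a=\tfrac\beta\alpha u,\qquad b=q-a,\qquad A=3\alpha W.$$
For $p\in\mathbb R^7$ and $m\in\mathfrak{so}(7)=\Lambda^2\mathbb R^7$, let
$$\mathcal I(p,m)=\big(|p|^2,\ |p\wedge m|^2,\ |p\wedge m\wedge m|^2,\ *(p\wedge m\wedge m\wedge m)\big).$$

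**Theorem C.** *Let $\kappa\ne9\lambda^2$.*

1. *If $\beta\ne0$, no normal geodesic with $\langle Wu,q\rangle\ne0$ at time $0$ is homogeneous.*
2. *The normal geodesic flow on $T^*G$ is Liouville integrable. It has 28 commuting analytic first integrals, polynomial in the momenta and independent on a dense open set. If $\alpha\beta\ne0$, the eight polynomials*
$$\mathcal I\big(a,\ A+C_{b+a/3}\big),\qquad \mathcal I\big(b,\ A-C_{a+b/3}\big) \tag{2}$$
*are independent commuting first integrals.*
3. *Let $\alpha\beta\neq0$. From an initial momentum form the following element of $\mathfrak{so}(8,\mathbb C)$, written in the pair notation for curvature $1$:*
$$X(\zeta)=(0,A)+\frac{\zeta^2+3}{3(\zeta^2-1)}\,(\zeta a,C_a)+\frac{\zeta^2+3}{\zeta^2-9}\,\Big(-\frac3\zeta b,C_b\Big). \tag{3}$$
*For each real $t$ there is a unique holomorphic map $\Psi_t:\mathbb C\setminus\{\pm1\}\to GL(8,\mathbb C)$ such that $\Psi_t(i\sqrt3)=I_8$ and $e^{-tX(\zeta)}\Psi_t(\zeta)$ extends holomorphically and invertibly to $\zeta=1,-1,\infty$. The geodesic through $e$ with this momentum is*
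$$\gamma(t)=\lim_{\zeta\to\sqrt\kappa/\lambda}\delta_\zeta^{-1}\Psi_t(\zeta)\,\delta_\zeta,\qquad \delta_\zeta=\operatorname{diag}(1,\lambda\zeta I_7).$$
*Every geodesic through $e$ arises in this way.*

The system of [HMS] has $\kappa=0$, $\alpha=\lambda^2$ and $\beta=-\lambda^3$, so all three parts apply to it. For $\beta=0$ the geodesics are given by (1). In the remaining case $\alpha=0$, which occurs only in hyperbolic space, the distribution has step three and our claims concern only normal geodesics.

## 2. Preliminaries

We use the following published results.

* **(T1)** (Olmos–Reggiani [OR], Nagy [N].) Let a proper subalgebra $\mathfrak b\subset\mathfrak{so}(V)$ act irreducibly, and let $L:V\to\mathfrak b$ be nonzero and linear with $L_xx=0$. Then $L_xy$ is a compact simple Lie bracket on $V$, and $\mathfrak b=L(V)$.
* **(T2)** (Montgomery–Samelson, Borel; see [Be, Ch. 7].) For $n\ge4$, a proper subalgebra of $\mathfrak{so}(n+1)$ whose group is transitive on $S^n$ is conjugate under $O(n+1)$ into one of the algebras in (b)–(e), or into $\mathfrak{spin}(9)\subset\mathfrak{so}(16)$.
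* **(T3)** (Di Scala–Olmos [DO].) No proper subalgebra of $\mathfrak{so}(1,n)$ acts irreducibly on $\mathbb R^{1,n}$.
* **(T4)** (Kivioja–Le Donne [KL].) The isometries of a left-invariant sub-Riemannian metric on a connected Lie group form a Lie group. It acts smoothly, has compact stabilizers, and preserves a Riemannian metric.
* **(T5)** (Ochiai–Takahashi [OT].) For a left-invariant Riemannian metric on a compact connected simple group, the identity component of the isometry group consists of compositions of left and right translations.
* **(T6)** (Agrachev; Goh's condition; see [ABB, Chs. 11–12].) The exponential map at a point of a complete sub-Riemannian manifold has regular points. In step at most two, all geodesics are normal.
* **(T7)** (Mishchenko–Fomenko [MF].) There are 8 independent Poisson commuting polynomials on $\mathfrak g_2^*$.

For any screw system, define $u$ by $\mu(D_x)=\langle u,x\rangle$. The Hamiltonian is $H=\frac12|u|^2$, and the normal geodesics are the solutions of
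$$\gamma^{-1}\dot\gamma=D_u=dH_\mu,\qquad \dot\mu(Y)=\mu([D_u,Y]). \tag{4}$$

**Octonionic brackets.** We recall the orthogonal splitting $\mathfrak{so}(7)=\mathfrak g_2\oplus C(\mathbb R^7)$ and the standard identities (cf. [HMS, §3.1])
$$\langle C_x,C_y\rangle=3\langle x,y\rangle,\qquad [W,C_x]=C_{Wx}\ \ (W\in\mathfrak g_2),\qquad [C_x,C_y]=Z(x,y)-C_{x\times y}.$$
Also $Z(x,y)x=2|x|^2y$ for $x\perp y$. For scalars $r,s,r',s'$ these identities give
$$[(rx,sC_x),(r'y,s'C_y)]=\Big((rs'+r's)\,x\times y,\ \big(\tfrac\kappa3rr'-ss'\big)C_{x\times y}+\big(\tfrac\kappa3rr'+ss'\big)Z(x,y)\Big). \tag{5}$$
Substitution yields
$$\begin{aligned}
[D_x,D_y]&=E_{x\times y}+\alpha Z(x,y),\\
[E_x,D_y]&=\alpha D_{x\times y}+\beta Z(x,y),\\
[E_x,E_y]&=2\beta D_{x\times y}-\alpha E_{x\times y}+\alpha^2Z(x,y).
\end{aligned} \tag{6}$$

If $\kappa=9\lambda^2$, then $E=2\lambda D$, and $\mathcal D\oplus\mathfrak g_2$ is a subalgebra of dimension 21.

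Otherwise $\mathfrak g=\mathcal D\oplus E(\mathbb R^7)\oplus\mathfrak g_2$ and $(\alpha,\beta)\neq(0,0)$. Separating $G_2$-isotypic components in (6) shows that $\mathcal D$ generates $\mathfrak g$, in two steps if $\alpha\neq0$ and in three if $\alpha=0$. Equation (4) becomes
$$\dot u=q\times u+3\alpha Wu,\qquad \dot q=3\beta Wu,\qquad \dot W=0. \tag{7}$$
For $\alpha\beta\ne0$ this reads
$$\dot a=b\times a+Aa,\qquad \dot b=a\times b,\qquad \dot A=0. \tag{8}$$
Curvature and pitch have disappeared from (8). This is the source of the spectral parameter in Theorem C.

## 3. Proof of Theorem A

**Splitting.** Suppose $\mathfrak p=\bigoplus V_i$ is an orthogonal decomposition preserved by all $L_z$. For $x\in V_i$ and $y\in V_j$ with $i\ne j$, we have $\langle L_xy,z\rangle=\langle L_zx,y\rangle=0$. Hence, as in [OR, Lemma 2.1],
$$L_{V_i}V_j=0\qquad(i\ne j). \tag{9}$$
Apply this to the de Rham decomposition, and then to the $\mathfrak h_L$-irreducible summands of the flat factor. This gives the product decomposition announced in §1.1.

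The orbit $R\cdot o$ is open. An open orbit of a group of isometries is also closed, so $R$ is transitive on $M$. Moreover $\mathfrak r=\mathcal D\oplus\mathfrak r_0$, where $\mathfrak r_0=\mathfrak r\cap\mathfrak h$, and
$$[D_x,D_y]=2D_{L_xy}+\Omega(x,y),\qquad \Omega(x,y)=[x,y]+[L_x,L_y]-2L_{L_xy}\in\mathfrak r_0. \tag{10}$$

**The flat case.** By (T1), either $\mathfrak h_L=\mathfrak{so}(n)$ with $n\geq3$, or the system is of Lie type. In both cases $\mathfrak h_L$ is compact semisimple. The algebra $\mathfrak r$ projects onto $\mathfrak h_L$, so $\mathfrak r\cap\mathbb R^n$ is $0$ or $\mathbb R^n$. If it were $0$, then $R$ would be compact, contradicting transitivity. This proves part 1.

Now let $M$ be non-flat. If $L=0$, then $\mathfrak r=\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak g$. Let $L\ne0$. By (T1), either the system is of Lie type, or $\mathfrak h=\mathfrak{so}(n)$ and $M$ is a space form. In the second case we may take $n\ge4$, since $n=3$ is of Lie type.

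**Lie type.** The Killing form of $\mathfrak g$ restricts to multiples of $\langle\,,\rangle$ on $\mathfrak p$ and on $\mathfrak h\cong\mathfrak p$. Its invariance gives $[x,y]=kL_{L_xy}$ for a constant $k$. Thus $\Omega(x,y)=(k-1)L_{L_xy}$, and $\mathfrak r=\mathfrak g$ unless $k=1$. If $k=1$, the spaces $\{x+L_x\}$ and $\{x-L_x\}$ are commuting complementary ideals, with $\mathfrak h$ diagonal. This is (a).

**Hyperbolic space.** Suppose $\mathfrak r\ne\mathfrak g$. By (T3), $\mathfrak r$ preserves a proper nonzero subspace $F\subset\mathbb R^{1,n}$. By transitivity, neither $F$ nor $F^\perp$ contains a timelike vector. So $F\cap F^\perp$ is an invariant null line $\mathbb R(e_0+v)$.

For a nonzero $x\perp v$, the vector $D_x(e_0+v)=x+L_xv$ has no $e_0$-component, so it vanishes. But its inner product with $x$ is $|x|^2$, a contradiction.

**Spheres: uniqueness.** Suppose $\mathfrak r\ne\mathfrak g$. By (T2) we may assume $\mathcal D\subset\mathfrak a$, where $\mathfrak a$ is one of the five algebras listed there. Since the group of $\mathfrak a$ is transitive, the conjugation can be chosen to fix $e_0$.

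We claim that $\mathfrak a$ contains at most one screw subspace $\mathcal D$. The difference of two such screw maps is a screw map $L'$ with values in $\mathfrak a_0=\mathfrak a\cap\mathfrak h$. The five isotropy representations are
$$\mathfrak u(m)\text{ on }\mathbb R\oplus\mathbb C^m,\qquad \mathfrak{sp}(m)\oplus\mathfrak{sp}(1)\text{ on }\mathbb R^3\oplus\mathbb H^m,$$
$$\mathfrak{su}(3)\text{ on }\mathbb C^3,\qquad \mathfrak g_2\text{ on }\mathbb R^7,\qquad \mathfrak{spin}(7)\text{ on }\mathbb R^7\oplus\mathbb R^8.$$
By (9), $L'$ maps each summand into the ideal of $\mathfrak a_0$ that acts trivially on its complement. This ideal is zero, or it is $\mathfrak u(m)$, $\mathfrak{sp}(m)$, $\mathfrak{su}(3)$ or $\mathfrak g_2$ in its standard representation. None of these is a full orthogonal algebra or the adjoint representation of a simple algebra. So $L'=0$ by (T1), proving the claim.

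By uniqueness, $x\mapsto D_x$ is $\mathfrak a_0$-equivariant. Hence $\mathfrak r$ is an ideal of $\mathfrak a=\mathcal D\oplus\mathfrak a_0$.

**Spheres: existence.**

* In (b), $e_0\wedge x+Je_0\wedge Jx$ commutes with $J$, so $\mathcal D\subset\mathfrak u(m+1)$. Since $\langle D_x,J\rangle=(1-m)\langle Je_0,x\rangle$, the ideal $\mathfrak r$ is not contained in $\mathfrak{su}(m+1)$. It has dimension greater than one, so it is $\mathfrak u(m+1)$.
* In (c), $e_0\wedge x+\sum_iJ_ie_0\wedge J_ix$ lies in $\mathfrak{sp}(m+1)$, and the rest of $D_x$ lies in $\mathfrak{sp}(1)=\operatorname{span}(J_i)$. Both projections of $\mathcal D$ are nonzero, so $\mathfrak r=\mathfrak a$.
* In (d), $D_xe_0=x$ and $D_xx=-|x|^2e_0$. So $\mathcal D$ is a screw subspace of the simple algebra $\mathfrak g_2$.
* In (e), $\mathcal D\oplus\mathfrak g_2$ is a transitive subalgebra of dimension 21 by §2. It is $\mathfrak{spin}(7)$ by (T2).

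It remains to exclude $\mathfrak{spin}(9)=\mathfrak{spin}(7)\oplus\mathfrak m_7\oplus\mathfrak m_8$, where $\mathfrak{spin}(7)\oplus\mathfrak m_7=\mathfrak{spin}(8)$. Equivariance would force $\mathcal D=\mathfrak m_7\oplus\mathfrak m_8$. Write $\mathbb R^{16}=\Delta_+\oplus\Delta_-$ as the sum of the half-spin modules, with $e_0\in\Delta_+$.

For a unit vector $x\in\Delta_-$, the element $D_x\in\mathfrak m_8$ is a Clifford multiplication with $|D_xe_0|=1$. It is therefore an isometry. For a unit vector $y\in\Delta_+\cap e_0^\perp$, the element $D_y\in\mathfrak m_7$ restricts to $e_0\wedge y$ on $\Delta_+$. The two half-spin modules have the same trace form, so $\sum_i|D_yx_i|^2=2$ for an orthonormal basis $x_1,\dots,x_8$ of $\Delta_-$. But the screw condition gives $D_yx_i=-D_{x_i}y$, so the sum is $8$. This contradiction completes the proof. ∎

## 4. Proof of Theorem B

### 4.1. Sufficiency

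Suppose $\operatorname{ad}Y$ preserves $\mathcal D$ and is skew on it. Then (1) is an orbit of a one-parameter group of isometries, and $\gamma^{-1}\dot\gamma=e^{t\operatorname{ad}Y}D_x$. We show that these are exactly the controls $D_{u(t)}$ given by (4).

In case 1, $L$ is $\mathfrak r_0$-equivariant. This is clear for $L=0$ and for Lie type, and it was shown in §3 for (b)–(e). Hence $\mathcal D+\operatorname{span}\Omega(\mathfrak p,\mathfrak p)$ is a subalgebra. So $\Omega$ has image $\mathfrak r_0$, and the step is at most two.

Each of the three terms of $\langle\Omega(x,y)z,w\rangle$ is symmetric under $(x,y)\leftrightarrow(z,w)$. Thus $\Omega$ is a symmetric operator on $\mathfrak{so}(\mathfrak p)$, and it is bijective on its image $\mathfrak r_0$.

Let $m\in\mathfrak r_0$ represent $\mu|_{\mathfrak r_0}$. For $B\in\mathfrak r_0$, equation (4) gives $\langle\dot m,B\rangle=-\langle u,Bu\rangle=0$. By (10),
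$$\langle\dot u,y\rangle=\langle m,\Omega(u,y)\rangle=\langle\Omega(m)u,y\rangle .$$
So $\dot u=Yu$, where $Y=\Omega(m)$ is an arbitrary constant element of $\mathfrak r_0$.

In case 2 we have $\beta=0\neq\alpha$. By (6) and (7), $D_{\dot u}=[Y,D_u]$ for the constant element $Y=\alpha^{-1}E_q+3\alpha W$. It ranges over $E(\mathbb R^7)\oplus\mathfrak g_2=\mathcal D^\perp$.

In both cases there are no other geodesics, by (T6).

### 4.2. Necessity

Suppose that all normal geodesics are homogeneous and that we are not in case 1. By §3, $M$ is a space form of dimension $n\ge4$, $R=G$ and $L\ne0$. Scale so that $\kappa\in\{0,\pm1\}$. If $\kappa=0$ then $n\ge5$, because every 3-form on $\mathbb R^4$ has a kernel.

Let $I$ be the identity component of the sub-Riemannian isometry group, and $I_e$ the stabilizer of $e$. The group $I$ contains $G$ as the closed subgroup of left translations, and $I=GI_e$.

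**Step 1. Every $I_e$-invariant polynomial on $\mathfrak g^*$ is a first integral of (4).**

By (T6), the regular points $\mu$ of the exponential map form a nonempty open set. The corresponding geodesic $\gamma$ is not abnormal, so it has only one normal lift to $T^*G$.

Write $\gamma(t)=\phi_t(e)$ with $\phi_t$ a one-parameter subgroup of $I$. Each $\phi_s$ shifts $\gamma$ by time $s$, so it also shifts the unique lift. Therefore $\mu(s)\in I_e\cdot\mu(0)$. The derivative of an invariant polynomial along (4) thus vanishes on an open set, and hence everywhere.

**Step 2. For no $w\in M$ is $\big|\mu|_{\mathfrak g_w}\big|^2$ a first integral.** Here $\mathfrak g_w\cong\mathfrak{so}(n)$ is the isotropy algebra of $w$.

Suppose it is. Use the Cartan decomposition at $w$ to write $\mu=(p,m)$ and $dH_\mu=(v,B)$. Then $v=Pp+\varphi(m)$, with $P$ symmetric and $\varphi$ linear. By (4),
$$0=\tfrac12\tfrac d{dt}|m|^2=\mu\big([(v,B),(0,m)]\big)=-\langle p,mv\rangle .$$
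Separating degrees in $p$ gives $\langle p,mPp\rangle=0$ and $m\varphi(m)=0$ identically. The first identity says that $P$ is scalar.

For the second, take orthonormal $x_1,\dots,x_4$ and put $m=x_1\wedge x_2$, $m'=x_3\wedge x_4$. Polarization gives $m\varphi(m')+m'\varphi(m)=0$. The two terms lie in orthogonal planes, so both vanish. Thus $\varphi(m)$ is orthogonal to $x_1$, to $x_2$, and to every possible $x_3$. Hence $\varphi=0$.

So $H$ has no mixed terms, and $\mathcal D$, the image of $dH$, equals $P(\mathbb R^n)\oplus(\mathcal D\cap\mathfrak g_w)$. Controllability excludes $P=0$. Therefore $\mathcal D$ is the space of infinitesimal translations at $w$. Its nonzero elements have the same matrix rank as $(x,0)$, for $x\ne0$. But $\operatorname{rank}D_x=\operatorname{rank}(x,0)+\operatorname{rank}L_x$. This forces $L=0$, a contradiction.

**Step 3. The case $\kappa\le0$ is impossible.**

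Let $Q\supset I_e$ be a maximal compact subgroup of $I$; it is connected. It contains a conjugate of $SO(n)\subset G$. Since $I=GI_e$, the conjugating element can be taken in $G$. So $Q\supset G_w$ for some $w\in M$. As $G_w$ is maximal compact in $G$, we obtain
$$G\cap Q=G_w,\qquad Q\cdot e=G_w,\qquad I/Q=G/G_w=M.$$

If $\kappa=0$, then $G_w\cong SO(n)$ has simple Lie algebra. By (T4), $Q$ acts on $G_w$ preserving a left-invariant Riemannian metric. By (T5), $I_e$ acts on $G_w$ by inner automorphisms.

If $\kappa=-1$, choose an $I$-invariant Riemannian metric on $I/Q$. It is $G$-invariant, so it is a multiple of the hyperbolic metric. This gives a homomorphism $I\to G$ that is the identity on $G$ and has compact kernel $N$. The noncompact simple group $G$ acts trivially on $N$ by conjugation, because the identity component of $\operatorname{Aut}N$ is compact. So $N$ consists of right translations. Hence $I_e$ acts by inner automorphisms of $G$, and they preserve $Q\cdot e=G_w$.

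In both cases $I_e$ preserves $\mathfrak g_w$ and its Killing form. This contradicts Steps 1 and 2.

**Step 4. The case $\kappa=1$.**

By (T4) and (T5), $I_e$ consists of conjugations by elements of $SO(n+1)$. They preserve $\mathcal D$ and its norm, so they preserve the subspace
$$F=\{v\in\mathbb R^{n+1}:D_x^2v=-|x|^2v\ \text{ for all }x\}.$$
It contains $e_0$. If $\dim F$ is $1$ or $n$, they preserve a line $\mathbb Rw$ and normalize $\mathfrak g_w$. This contradicts Steps 1 and 2.

Suppose $2\le\dim F\le n-1$. Identify $\mathfrak g^*$ with $\mathfrak g$ and write $dH_\mu=\mathcal A\mu$, where $\mathcal A$ is positive semidefinite with image $\mathcal D$. Decompose
$$\mu=\mu_1+\mu_2+\xi\in\mathfrak{so}(F)\oplus\mathfrak{so}(F^\perp)\oplus(F\wedge F^\perp).$$
By Step 1, for $i=1,2$,
$$0=\tfrac12\tfrac d{dt}|\mu_i|^2=\langle\mathcal A\mu,[\mu_i,\xi]\rangle .$$
The part quadratic in $\xi$ says that $\langle\mathcal A\xi,\xi\rangle$ is invariant under $SO(F)\times SO(F^\perp)$. This group acts irreducibly on $F\wedge F^\perp$, since $n+1\ge5$. The form has rank at most $n$, whereas $\dim(F\wedge F^\perp)\ge2(n-1)>n$. So the form vanishes. Therefore $\mathcal D\subset\mathfrak{so}(F)\oplus\mathfrak{so}(F^\perp)$, contradicting controllability.

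Thus $F=\mathbb R^{n+1}$, which gives $|L_xy|=|x||y|$ for $x\perp y$. So $L$ is a vector cross product. By Hurwitz's theorem $n=7$, and $L=C$ in a suitable orthonormal basis. This is case 2. ∎

## 5. Proof of Theorem C

### 5.1. Non-homogeneity

Take a Riemannian metric as in (T4), and project its Levi-Civita connection orthogonally onto the distribution. The resulting connection $\nabla$ is invariant under all isometries. These include left translations and conjugations by $G_2$.

Along a horizontal curve, $\nabla_{\dot\gamma}\dot\gamma$ is therefore the left translate of $D_{\dot u+\Gamma(u)}$, where $\Gamma:\mathbb R^7\to\mathbb R^7$ is quadratic and $G_2$-equivariant. The module $S^2\mathbb R^7$ has irreducible summands of dimensions 1 and 27, so $\Gamma=0$. Hence $|\dot u|$ is constant along every homogeneous geodesic.

By (7), $\ddot u=(C_q+3\alpha W)\dot u+\dot q\times u$. Since $Wu\perp u$,
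$$\tfrac12\tfrac d{dt}|\dot u|^2=3\beta\,\langle Wu\times u,\ q\times u+3\alpha Wu\rangle=3\beta\,|u|^2\langle Wu,q\rangle .$$
This proves part 1.

### 5.2. A pencil of Lie brackets

We use the Lenard–Magri method of compatible brackets; see [PY] for an account.

For any $(\alpha,\beta)\ne(0,0)$, the cubic $4\lambda^3-3\alpha\lambda+\beta$ has a simple real root $\lambda$. Put $\kappa=3(\alpha-\lambda^2)$. Simplicity of the root means $\kappa\ne9\lambda^2$. So (6), together with the natural action of $\mathfrak g_2$, always defines a Lie algebra isomorphic to $\mathfrak{so}(8)$, $\mathfrak{so}(1,7)$ or $\mathfrak e(7)=\mathbb R^7\rtimes\mathfrak{so}(7)$. Each has index 4, meaning that its generic coadjoint orbits have codimension 4 and dimension 24.

Define $\mathfrak l_\tau$ by replacing the first two lines of (6) with
$$[D_x,D_y]_\tau=\tau\big(E_{x\times y}+\alpha Z(x,y)\big),\qquad [E_x,D_y]_\tau=\alpha D_{x\times y}+\tau\beta Z(x,y),$$
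and keeping all other brackets. This bracket is affine in $\tau$, and $\mathfrak l_1=\mathfrak g$.

For $\tau>0$, the elements $D_x/\sqrt\tau$ and $E_x$ satisfy (6) with parameters $(\alpha,\sqrt\tau\beta)$. By polynomial dependence on $\tau$, every $\mathfrak l_\tau$ is a Lie algebra, and its Poisson tensor $\pi_\tau$ has rank at most 24 everywhere.

**Lemma.** *Let $f$ and $g$ be polynomial Casimirs of $\mathfrak l_\sigma$ and $\mathfrak l_\tau$. Suppose that $\sigma\ne\tau$, or that $\sigma=\tau$ and $\mathfrak l_\tau$ has index 4. Then $f$ and $g$ commute on $\mathfrak g^*$. They also commute with all functions of $W$.*

*Proof.* The bracket $\{f,g\}_s$ is affine in $s$. If $\sigma\ne\tau$, it vanishes at two values of $s$, hence at all values.

If $\sigma=\tau$, write $\pi_{\tau+\varepsilon}=\pi_\tau+\varepsilon\pi'$ and consider a point where $\pi_\tau$ has rank 24. If $\pi'$ were nonzero on $\ker\pi_\tau$, the rank would exceed 24 for small $\varepsilon\neq0$. So $\pi'(df,dg)=0$ on a dense set, hence everywhere.

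The last assertion holds because brackets with $\mathfrak g_2$ do not depend on $\tau$. ∎

### 5.3. Sixteen commuting integrals on $\mathfrak g^*$

We construct 16 independent commuting polynomial integrals on $\mathfrak g^*$. For $\beta\ne0$ we find eight, built from Casimirs of the pencil, that are independent in $(u,q)$ for some fixed $W$. The eight functions of $W$ from (T7) then complete the family, by the Lemma.

Fix a unit vector $\nu$ and an orthogonal splitting $\mathbb R^7=\mathbb R\nu\oplus V_1\oplus V_2\oplus V_3$, where the $V_j$ are $C_\nu$-invariant planes. The stabilizer of $\nu$ in $\mathfrak g_2$ is $\mathfrak{su}(3)$. Its Cartan subalgebra $\mathfrak t_0$ consists of the operators equal to $w_jC_\nu$ on $V_j$, with $\sum w_j=0$. Let $W_0\in\mathfrak t_0$ correspond to $(w_1,w_2,w_3)=(1,2,-3)$.

**Case $\alpha\beta\neq0$.** Put $\hat D=\beta D/\alpha^2$, $\hat E=E/\alpha$ and $s=\tau\beta^2/\alpha^3$. Suppressing the arguments $x$, $y$ and $x\times y$, the pencil is
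$$[\hat D,\hat D]=s(\hat E+Z),\qquad [\hat E,\hat D]=\hat D+sZ,\qquad [\hat E,\hat E]=2\hat D-\hat E+Z .$$
In $\mathfrak e(7)$, the elements $P_x=(x,0)$ and $N_x=(0,C_x)$ satisfy
$$[P,P]=0,\qquad [N,P]=P,\qquad [N,N]=-N+Z.$$
Direct substitution shows that the same relations hold in the pencil for
$$s=0:\quad P=\hat D,\quad N=\hat E-\tfrac23\hat D;\qquad\qquad s=1:\quad P=\hat E-\hat D,\quad N=-\tfrac13(\hat E+2\hat D).$$
So these two members are isomorphic to $\mathfrak e(7)$.

The components of $\mathcal I(p,m)$ are Casimirs of $\mathfrak e(7)$. Indeed they are rotation invariant, and translations act by $m\mapsto m+v\wedge p$. Here $p$ represents $x\mapsto\mu(P_x)$, and $m=W+\frac13C_k$, where $k$ represents $x\mapsto\mu(N_x)$. For the two members above, $(\alpha p,3\alpha m)$ equals
$$(a,\ A+C_{b+a/3})\qquad\text{and}\qquad(b,\ A-C_{a+b/3}).$$
By the Lemma, the functions (2) commute. One of them, $|a|^2$, is a nonzero multiple of $H$.

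For independence, fix $A=W_0$. The lowest-degree parts of (2) in $(a,b)$ are $\mathcal I(a,W_0)$ and $\mathcal I(b,W_0)$. It suffices to show that $p\mapsto\mathcal I(p,W_0)$ has generic rank 4.

Write $p=p_0\nu+p_1+p_2+p_3$ with $p_j\in V_j$. The last component of $\mathcal I$ is a nonzero multiple of $p_0$. Modulo multiples of $p_0^2$, and with $\{j,k,l\}=\{1,2,3\}$, the other three are
$$\sum_j|p_j|^2,\qquad \sum_j(w_k^2+w_l^2)|p_j|^2,\qquad 4\sum_jw_k^2w_l^2|p_j|^2 .$$
The rows $(1,1,1)$, $(13,10,5)$, $(36,9,4)$ have determinant $-120$. This proves independence.

**Case $\alpha=0$.** Here $\kappa\beta\ne0$, and (6) is a $\mathbb Z_3$-grading. The pencil is then the one that Panyushev and Yakimova [PY] attach to a periodic grading. We give a direct proof of the independence we need.

The invariant form $-\frac12\operatorname{tr}$ identifies $\mu$ with $W+(D_q+E_u)/(3\beta)$. Rescale $u$ and $q$ to absorb $3\beta$. The map $D\mapsto\zeta^2D$, $E\mapsto\zeta E$, extended by the identity on $\mathfrak g_2$, is an isomorphism $\mathfrak g\to\mathfrak l_{\zeta^{-3}}$. So the invariant polynomials of $\mathfrak g$, evaluated at
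$$\Lambda(\zeta)=W+\zeta D_q+\zeta^2E_u,$$
are Casimirs of $\mathfrak l_{\zeta^{-3}}$. Let $\mathcal F$ be the family of their coefficients in $\zeta$.

By the Lemma, $\mathcal F$ is commutative. It also commutes with $H$, which is a Casimir of $\mathfrak l_0$. We show that $\mathcal F$ has generic rank at least 8 in $(u,q)$ when $W=W_0$. For this we may complexify.

The centralizer $\mathfrak t=\mathfrak t_0^{\mathbb C}\oplus\mathbb CD_\nu\oplus\mathbb CE_\nu$ of $\mathfrak t_0$ is a Cartan subalgebra. At $(u,q)=(\nu,0)$, the element $\Lambda(\zeta)$ equals $h(\zeta)=W_0+\zeta^2E_\nu\in\mathfrak t$.

Choose nonzero $\epsilon_j\in V_j\otimes\mathbb C$ with $\nu\times\epsilon_j=i\epsilon_j$. On the corresponding three-dimensional $\mathfrak t_0$-weight space, $\operatorname{ad}E_\nu$ acts cyclically:
$$E_{\epsilon_j}\mapsto2i\beta D_{\epsilon_j},\qquad D_{\epsilon_j}\mapsto\beta Z(\nu,\epsilon_j),\qquad Z(\nu,\epsilon_j)\mapsto-2E_{\epsilon_j}.$$
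Its eigenvalues are the three cube roots $\sigma$ of $-4i\beta^2$. Both $D_{\epsilon_j}$ and $E_{\epsilon_j}$ are cyclic vectors, so they have nonzero components on every eigenline. The analogous statement holds on the opposite weight space.

We obtain nine roots $\rho=\rho_{j,\sigma}$, with
$$\rho(h(\zeta))=iw_j+\sigma\zeta^2 .$$
Their 18 zeros are simple and distinct, because the $|w_j|$ are distinct and nonzero. The remaining roots are their negatives and the six roots of $\mathfrak{su}(3)$. The latter take the nonzero constant values $i(w_j-w_k)$ on $h(\zeta)$.

Let $\zeta$ avoid these 18 points, so that $h(\zeta)$ is regular. For $(u,q)$ near $(\nu,0)$, the element $\Lambda(\zeta)$ is conjugate to a unique $\theta_\zeta\in\mathfrak t$ near $h(\zeta)$. This $\theta_\zeta$ is a holomorphic function of the invariants of $\Lambda(\zeta)$, hence of finitely many members of $\mathcal F$.

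Let $\xi_\rho$ be the root components of $\Lambda(\zeta)$, and let $u_0,q_0$ be the $\nu$-components of $u,q$. Conjugating away the $\xi_\rho$ gives the usual second-order expansion
$$\theta_\zeta=W_0+\zeta q_0D_\nu+\zeta^2u_0E_\nu+\sum_{\rho=\rho_{j,\sigma}}\frac{[\xi_\rho,\xi_{-\rho}]}{\rho(h(\zeta))}+O\big(|(u-\nu,q)|^3\big). \tag{11}$$

Let $\mathcal V$ be the linear span of the constants and the components of all the germs $\theta_\zeta$. By (11), it contains germs with lowest-order terms $q_0$ and $u_0-1$.

The 2-jet in (11) is a rational function of $\zeta$ with values in a finite-dimensional space. Its residues therefore lie in the linear span of its values. Fix $j$ and $\sigma$, and let $\pm\zeta_*$ be the zeros of $\rho_{j,\sigma}(h(\zeta))$. Taking residues there gives two germs in $\mathcal V$ with lowest-order terms
$$(q_j^+\pm c\,u_j^+)(q_j^-\pm c'u_j^-),\qquad c,c'\ne0.$$
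Here the superscripts $+$ and $-$ denote the coordinates along $\epsilon_j$ and $\bar\epsilon_j$.

The four linear factors are independent. So these six products, for $j=1,2,3$, together with $q_0$ and $u_0-1$, are algebraically independent. The eight germs thus have generically independent differentials, and $\mathcal F$ has rank at least 8.

**Case $\beta=0$.** This case is classical. Here $\alpha\neq0$, and (6) coincides with the brackets for curvature $3\alpha$ and pitch $0$. In that model $H$ is a linear combination of the quadratic Casimirs of $\mathfrak g$ and $\mathfrak{so}(7)$. The Gelfand–Tsetlin family of Casimirs of $\mathfrak{so}(2)\subset\dots\subset\mathfrak{so}(7)\subset\mathfrak g$ gives $1+1+2+2+3+3+4=16$ independent commuting integrals (see [T]).

### 5.4. Integrability on $T^*G$

Let $f_1,\dots,f_{16}$ be the integrals just constructed. On $T^*G=G\times\mathfrak g^*$ consider the functions
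$$f_i(\mu)\qquad\text{and}\qquad f_i(\mu\circ\operatorname{Ad}_g^{-1}).$$
Left-invariant and right-invariant functions commute. So all 32 functions commute with each other and with $H$.

Take $\mu$ generic, so that its coadjoint stabilizer has dimension 4. At $(e,\mu)$, the differentials of all left-invariant functions and of all right-invariant functions form two 28-dimensional spaces. These meet in dimension 4. Hence our 32 functions have rank at least $16+16-4=28$ there. By analyticity, 28 of them are independent on a dense open set. This proves part 2.

### 5.5. The factorization formula

We follow the factorization method of Reyman and Semenov-Tian-Shansky [RS]. Put
$$f=\frac{\zeta^2+3}{3(\zeta^2-1)},\qquad g=\frac{\zeta^2+3}{\zeta^2-9}.$$
Along a solution of (8), let $X_t$ be given by (3) and let $B_t=f\cdot(\zeta a,C_a)$. By (5) with curvature $1$,
$$\big[(-3b/\zeta,C_b),(\zeta a,C_a)\big]=\big((\zeta-3/\zeta)\,b\times a,\ -2C_{b\times a}\big).$$
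We also have the identity
$$f\cdot(\zeta,1)-g\cdot(-3/\zeta,1)=fg\cdot(\zeta-3/\zeta,\,-2).$$
Together with (8), these give the Lax equation $\dot X_t=[X_t,B_t]$.

Define $\Psi_t$ by $\dot\Psi_t=\Psi_tB_t$ and $\Psi_0=I_8$. It is holomorphic and invertible on $\mathbb C\setminus\{\pm1\}$. Also $\Psi_t(i\sqrt3)=I_8$, because $f(i\sqrt3)=0$.

The Lax equation gives $X_0\Psi_t=\Psi_tX_t$. So $\Phi_t=e^{-tX_0}\Psi_t$ satisfies
$$\dot\Phi_t=\Phi_t(B_t-X_t),\qquad \Phi_0=I_8.$$
The coefficient $B_t-X_t$ is holomorphic at $1$, $-1$ and $\infty$. Hence $\Phi_t$ is holomorphic and invertible there, which proves existence.

If $\Psi'_t$ is another solution, then $\Psi_t^{-1}\Psi'_t=\Phi_t^{-1}\Phi'_t$ is holomorphic on the Riemann sphere. It is therefore constant, and its value at $i\sqrt3$ is $I_8$. This proves uniqueness.

Finally,
$$\delta_\zeta^{-1}B_t\,\delta_\zeta=f\begin{pmatrix}0&-\lambda\zeta^2a^t\\ a/\lambda&C_a\end{pmatrix}.$$
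This is holomorphic at $\zeta=\sqrt\kappa/\lambda$, since $\kappa\neq\lambda^2$. At that point $f=\lambda\alpha/\beta$, so $fa=\lambda u$ and the matrix equals $D_u$. Thus the stated limit exists and solves $\dot\gamma=\gamma D_u$ with $\gamma(0)=e$.

Since $\alpha\ne0$, the step is two, and by (T6) these are all the geodesics through $e$. ∎

## References

[ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge University Press, 2020.

[AYZZ] H. An, Z. Yan, H. Zhang, S. Zhang, *On the structure of sub-Riemannian geodesic orbit manifolds*, arXiv:2610.11292.

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[DO] A. J. Di Scala, C. Olmos, *The geometry of homogeneous submanifolds of hyperbolic space*, Math. Z. 237 (2001).

[HMS] E. Hulett, R. P. Moas, M. Salvai, *The sub-Riemannian geometry of screw motions with constant pitch*, arXiv:2302.03208.

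[JSV] B. Jovanović, T. Šukilović, S. Vukmirović, *Normal sub-Riemannian geodesics related to filtrations of Lie algebras*, arXiv:2512.05553.

[KL] V. Kivioja, E. Le Donne, *Isometries of nilpotent metric groups*, arXiv:1601.08172.

[MF] A. S. Mishchenko, A. T. Fomenko, *Euler equations on finite-dimensional Lie groups*, Math. USSR-Izv. 12 (1978).

[N] P.-A. Nagy, *Prolongations of Lie algebras and applications*, arXiv:0712.1398.

[OR] C. Olmos, S. Reggiani, *The skew-torsion holonomy theorem and naturally reductive spaces*, arXiv:0811.1157.

[OT] T. Ochiai, T. Takahashi, *The group of isometries of a left invariant Riemannian metric on a Lie group*, Math. Ann. 223 (1976).

[PY] D. Panyushev, O. Yakimova, *Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras*, arXiv:2102.10065.

[RS] A. G. Reyman, M. A. Semenov-Tian-Shansky, *Reduction of Hamiltonian systems, affine Lie algebras and Lax equations*, Invent. Math. 54 (1979).

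[S] M. Salvai, *The sub-Riemannian length spectrum for screw motions of constant pitch on flat and hyperbolic 3-manifolds*, arXiv:2310.00759.

[T] A. Thimm, *Integrable geodesic flows on homogeneous spaces*, Ergodic Theory Dynam. Systems 1 (1981).
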